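# A polynomial-time approximation scheme for MNL assortment planning with stockout-based substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retailer chooses initial inventories under a capacity constraint. A random number of customers then choose, by the multinomial logit (MNL) model, among the products still in stock. We give a deterministic polynomial-time approximation scheme (PTAS) for this problem, for arbitrary prices, preference weights and distribution of the number of customers. Previously, the best polynomial-time ratio was $1-1/e-\varepsilon$ even for a known number of customers, and no constant ratio was known in general. The scheme handles any separable budget constraint. In that generality we also show that there is no fully polynomial scheme (FPTAS) unless P = NP.

## 1. Introduction

### 1.1 The problem

Product $i\in[n]$ has price $r_i\ge0$ and weight $v_i>0$. The retailer chooses stock $c\in\{0,\dots,U\}^n$. Then $T$ customers arrive one at a time, where $T$ is random and independent of their choices. If $S$ is the set of products in stock, a customer buys $i\in S$ with probability $v_i/(1+\sum_{j\in S}v_j)$, and otherwise buys nothing.

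Let $R(c)$ be the expected revenue. The *dynamic assortment planning problem* is
$$\mathrm{OPT}=\max\{R(c): b(c)\le B\},\qquad b(c)=\sum_i b_i(c_i),$$
where $B\ge0$ and each $b_i$ is nondecreasing with $b_i(0)=0$. The classical capacity constraint is $b_i(k)=k$ with $U=B$. Linear budgets, fixed charges and supply limits are also special cases.

All numbers, including $U$, are rationals given in binary, and $|\mathcal I|$ is the input length. We assume that $b_i(k)$ and $\Pr(T\ge m)$ are rational and computable in polynomial time. For example, the law of $T$ may be listed explicitly. Nothing is assumed about its shape.

### 1.2 Previous results

Stockout-based substitution has been studied since Mahajan and van Ryzin [1]. Aouad, Levi and Segev [2] gave the first constant ratio under MNL, $0.122-\varepsilon$, for $T$ with increasing failure rate (IFR). They left general distributions open.

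Sun, Udwani and Shen [3] obtained $0.474-\varepsilon$ for deterministic $T$, and also list general distributions as open. Feldman, Huang and Zhang [4] obtained $0.486$ for deterministic $T$ and $0.4328$ for IFR $T$. The best polynomial-time ratios I know of are as follows.

| Law of $T$ | Prices | Ratio | Source |
|---|---|---|---|
| deterministic | general | $1-1/e-\varepsilon$ | Zuo et al. (2026), as reported in [5, §1.2] |
| IFR | general | $1/2-\varepsilon$ | the same |
| arbitrary | equal | $1-1/e-\varepsilon$ | Sun and Udwani [5] |
| arbitrary | general | no constant known | see [3, 5] |

Aouad and Segev [6] achieve $1-\varepsilon$ for arbitrary $T$. However, their running time has $\log(v_{\max}/v_{\min})$ in the exponent, so it is not polynomial.

### 1.3 New results

**Theorem A.** For every $\varepsilon\in(0,1)$, each of the following can be computed deterministically in time $(|\mathcal I|/\varepsilon)^{O(\varepsilon^{-9})}$:

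1. a vector $c$ with $b(c)\le B$ and $R(c)\ge(1-\varepsilon)\mathrm{OPT}$;
2. a vector $c$ with $R(c)-b(c)\ge(1-\varepsilon)R(c^*)-b(c^*)$ for every $c^*\in\{0,\dots,U\}^n$.

Part 1 replaces every entry of the table by $1-\varepsilon$. Part 2 covers the variant in which stock is paid for rather than capped.

**Theorem B.** With general nondecreasing costs $b_i$, there is no FPTAS unless P = NP, even when all prices are equal.

The exponent in Theorem A is far too large for practical use. Whether the plain capacity constraint admits an FPTAS remains open.

### 1.4 The idea

We borrow a guessed no-purchase level, product menus and truncated counts from the work on *market share balancing* of El Housni, Feng and Topaloglu [7]. For fairness, they require each product's sales to lie in $\{0\}\cup[\alpha y,y]$. They guess the scale $y$ and the no-purchase level. Each product then chooses from a short menu, and products interact only through an additive total. In their dynamic policy, a product's expected sales are a truncated count that does not depend on other products' stockouts.

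Our problem has no fairness constraint, and the retailer cannot control what customers see. We impose a condition that resembles their balance, as an algorithmic device, on a product's *exposure*: its expected sales divided by its weight. We show that a near-optimal solution is a chain of balanced blocks at widely separated scales.

- Within a block, balance leaves a product a single unit of stock or one of a constant number of stockout times.
- Across blocks, separation lets the algorithm forget which products it has already used. Repeated uses have geometrically decreasing value.

Other ingredients are the embedding in Poisson clocks, used for this model by Zhou, Wang and Zhang [8], and the shifting technique [9]. Well-separated clusters also appear in approximation schemes for incremental knapsack [10, 11]. The proofs use only standard probabilistic inequalities and the hardness of 3-Partition.

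## 2. Preliminaries

Let $1/\varepsilon\ge100$ be an integer. We prove Theorem A with $16\varepsilon$ in place of $\varepsilon$. Assume $U\ge1$ and $\Pr(T\ge1)>0$. Set
$$\delta=\frac{\varepsilon}{100},\qquad C=\delta^{-2},\qquad L=\delta^{-4},\qquad \gamma=\frac{\varepsilon}{2L},\qquad h=L+\frac{4L^2}{\varepsilon}.$$

**Stock levels.** Let $\mathcal K$ consist of the numbers $0,1,\dots,C$ and $\lfloor C(1+\varepsilon)^j\rfloor$, $j\ge0$, that are at most $U$. Consecutive positive elements have ratio at most 2. For $0\le y\le U$, the largest element not exceeding $y$ is at least $(1-\varepsilon)y-1$.

**Concave functions.** Let $\mathcal F$ be the class of nonnegative, nondecreasing, concave functions on $[0,\infty)$. For $f\in\mathcal F$, $s>0$ and $x\ge0$,
$$\min(1,x)f(s)\le f(xs)\le\max(1,x)f(s).\tag{1}$$

**Poisson clocks.** Let $N_0,N_1,\dots,N_n$ be independent Poisson processes with rates $1,v_1,\dots,v_n$, independent of $T$. Put
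$$M_c(t)=N_0(t)+\sum_{i\ge1}\min(N_i(t),c_i).$$
The successive jumps of $M_c$ have exactly the law of the customers' successive choices. Since $N_i$ has intensity $v_i$, the expected sales of $i$ to the first $m$ customers are
$$x_i(c,m)=v_i\int_0^\infty\Pr\big(N_i(t)<c_i,\ M_c(t)<m\big)\,dt.\tag{2}$$
Write $R_m(c)=\sum_ir_ix_i(c,m)$. Then $R=R_{\rm sh}+R_{\rm lg}$, where
$$R_{\rm sh}(c)=\mathbb E[\mathbf 1_{T\le L}R_T(c)],\qquad R_{\rm lg}(c)=\mathbb E[\mathbf 1_{T>L}R_T(c)].$$

Let $S_{i,k}$ be the $k$-th jump time of $N_i$, with $S_{i,0}=0$. Define the truncated count
$$G_i(k,t)=\mathbb E\min(N_i(t),k)=v_i\,\mathbb E\min(S_{i,k},t).$$
It belongs to $\mathcal F$ as a function of $t$.

For $k\ge1$ and $s=k/v_i$, the variable $X=S_{i,k}/s$ has mean 1 and variance $1/k$. For $f\in\mathcal F$,
$$\Big(1-\frac1{2\sqrt k}\Big)f(s)\le\mathbb Ef(S_{i,k})\le f(s),\qquad \Pr(S_{i,k}\le\delta s)\le\delta.\tag{3}$$
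The first inequality follows from (1) and $\mathbb E\min(1,X)=1-\frac12\mathbb E|X-1|$. The second is Jensen's inequality. The third is Markov's inequality for $N_i(\delta s)$.

**Removing stock.** If $c'\le c$ and $c_i>0$, then
$$x_i(c',m)\ge\frac{c_i'}{c_i}x_i(c,m),\qquad G_i(c_i',t)\ge\frac{c_i'}{c_i}G_i(c_i,t).\tag{4}$$
Indeed, $x_i(c,m)=\sum_{k=1}^{c_i}\Pr(S_{i,k}\le\tau_c)$, where $\tau_c$ is the $m$-th jump time of $M_c$. The terms are nonincreasing in $k$, and $\tau_{c'}\ge\tau_c$. The same argument applies to $G_i$.

**Decreasing events.** Let $N(t)$ be any vector of independent Poisson processes, and let $\mathcal D,\mathcal D'$ be down-closed sets of count vectors. Harris's inequality says that decreasing events of independent variables are positively correlated, so
$$\Pr(N(t)\in\mathcal D\cap\mathcal D')\ge\Pr(N(t)\in\mathcal D)\Pr(N(t)\in\mathcal D').\tag{5}$$
Also, $N(s+t)$ dominates the two independent vectors $N(s)$ and $N(s+t)-N(s)$, so
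$$\Pr(N(s+t)\in\mathcal D\cap\mathcal D')\le\Pr(N(s)\in\mathcal D)\Pr(N(t)\in\mathcal D').\tag{6}$$

Suppose $\phi(t)=\Pr(N(t)\in\mathcal D)$ has a finite integral $a$. By (6), $\int t\phi(t)\,dt=\iint\phi(s+u)\,ds\,du\le a^2$. Hence, for $\eta\ge0$,
$$\int_0^\infty e^{-\eta t}\phi(t)\,dt\ge(1-\eta a)a.\tag{7}$$

## 3. Long horizons

Let $\mu_c(t)=\mathbb EM_c(t)=t+\sum_iG_i(c_i,t)$. This function lies in $\mathcal F$ and increases strictly from $0$ to $\infty$. Let $\theta_c$ be its inverse, and put
$$F_c(y)=\sum_ir_iG_i(c_i,\theta_c(y)).$$

**Lemma 1.** For every $c$ and every $m>L$,
$$(1-\varepsilon)F_c((1-\delta)m)\le R_m(c)\le\frac{F_c((1+\delta)m)}{1-\varepsilon}.$$

*Proof.* For every $t>0$,
$$\Pr(M_c(t)<m)\,G_i(c_i,t)\le x_i(c,m)\le\frac{G_i(c_i,t)}{\Pr(M_c(t)\ge m)}.\tag{8}$$
For the lower bound, restrict the integral (2) to $[0,t]$ and apply (5). For the upper bound, consider time $kt+s$, with $k$ an integer and $0\le s<t$. By (6), the integrand there is at most $\Pr(M_c(t)<m)^k\Pr(N_i(s)<c_i)$. Integrate over $s$ and sum over $k\ge0$.

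For a Poisson variable $N$ of mean $x$, the Poincaré inequality states that $\operatorname{Var}g(N)\le x\,\mathbb E(g(N+1)-g(N))^2$. It gives
$$\operatorname{Var}\min(N,k)\le x\Pr(N<k)=\mathbb E[N\mathbf 1_{N\le k}]\le\mathbb E\min(N,k).$$
Hence $\operatorname{Var}M_c(t)\le\mu_c(t)$.

Use the two sides of (8) at $t=\theta_c((1-\delta)m)$ and $t=\theta_c((1+\delta)m)$, respectively. By Chebyshev's inequality, both probabilities are at least $1-2/(\delta^2m)\ge1-\varepsilon$. ∎

For $0<\lambda<1$, define
$$q_\lambda(y)=\Pr(T>L,\ \lambda T\ge y),\qquad A_c^\lambda(s)=\int_0^sq_\lambda(\mu_c(t))\,dt.$$
Then $A_c^\lambda\in\mathcal F$, and $A_c^\lambda(s)=\mathbb E[\mathbf 1_{T>L}\min(s,\theta_c(\lambda T))]$. Therefore
$$\Phi^\lambda(c):=\mathbb E[\mathbf 1_{T>L}F_c(\lambda T)]=\sum_ir_iv_i\,\mathbb EA_c^\lambda(S_{i,c_i}).\tag{9}$$

We use three values of $\lambda$:
$$\lambda_1=1-\delta,\qquad\lambda_2=1-10\delta,\qquad\lambda_3=1-50\delta.$$
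By Lemma 1,
$$R_{\rm lg}(c)\ge(1-\varepsilon)\Phi^{\lambda_1}(c).\tag{10}$$

The two bounds in Lemma 1 can be far apart, because nearly all revenue may come from the last few customers. Removing a little stock repairs this.

**Lemma 2.** For every $c^*$ there is $\bar c\in\mathcal K^n$ with $\bar c\le c^*$ and
$$R_{\rm sh}(\bar c)+\Phi^{\lambda_3}(\bar c)\ge(1-7\varepsilon)R(c^*).$$

*Proof.* Define a random vector $c'$ with independent coordinates.

- If $c_i^*\le C$, let $c_i'=0$ with probability $\varepsilon$, and $c_i'=c_i^*$ otherwise.
- If $c_i^*>C$, let $c_i'$ be the largest element of $\mathcal K$ not exceeding $(1-\varepsilon)c_i^*$. Then $c_i'\ge(1-3\varepsilon)c_i^*$.

By (4), $\mathbb ER_{\rm sh}(c')\ge(1-3\varepsilon)R_{\rm sh}(c^*)$.

Fix $m>L$. Put $t=\theta_{c^*}((1+\delta)m)$ and $t'=(1-\varepsilon)t$. If $c_i^*>C$, then (3) gives
$$G_i(c_i',t')\le(1-\varepsilon)\min(v_it,c_i^*)\le\frac{1-\varepsilon}{1-\delta}G_i(c_i^*,t).$$
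If $c_i^*\le C$, then $G_i(c_i',t')$ lies in $[0,C]$. It has mean at most $(1-\varepsilon)G_i(c_i^*,t)$ and variance at most $\varepsilon C\,G_i(c_i^*,t)$. Summing,
$$\mathbb E\mu_{c'}(t')\le\frac{(1-\varepsilon)(1+\delta)}{1-\delta}m\le(1-97\delta)m,\qquad\operatorname{Var}\mu_{c'}(t')\le2\varepsilon Cm.$$

Fix $i$ with $c_i^*>0$, and condition on $c_i'>0$, an event of probability at least $1-\varepsilon$. This raises the mean by at most $C\le\delta m$ and does not raise the variance. So $\mu_{c'}(t')>\lambda_3m$ has conditional probability at most $2\varepsilon Cm/(46\delta m)^2\le\varepsilon$.

Outside that event, $\theta_{c'}(\lambda_3m)\ge t'$. By (1) and (4),
$$\mathbb E\,G_i(c_i',\theta_{c'}(\lambda_3m))\ge(1-\varepsilon)^3(1-3\varepsilon)G_i(c_i^*,t).$$
With Lemma 1, this gives $\mathbb EF_{c'}(\lambda_3m)\ge(1-7\varepsilon)R_m(c^*)$. Average over the law of $T$, and take a realization of $c'$ that is at least as good as the mean. ∎

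## 4. Short horizons

A *head* $(P,d,z)$ consists of a set $P$ of at most $h$ products, stocks $d_i\in\mathcal K\setminus\{0\}$ for $i\in P$, and a rational $z\ge1$. Put $v_*=\min_{i\in P}v_i$ if $|P|=h$, and $v_*=0$ otherwise. The products in $\mathcal E=\{i\notin P:v_i\le v_*\}$ are called *light*.

A vector $c$ *conforms* to the head if it equals $d$ on $P$, vanishes outside $P\cup\mathcal E$, and satisfies
$$z(c):=1+\sum_{i\in\mathcal E:\,c_i>0}v_i\le z.$$

Consider the reference system that has only the products of $P$, with no-purchase weight $z$. Its counting process is $M^z(t)=N^z(t)+\sum_{i\in P}\min(N_i(t),d_i)$, where $N^z$ has rate $z$. For $1\le m\le L$ and $i\in P$, put
$$a_0(z,m)=\int_0^\infty\Pr(M^z(t)<m)\,dt,\qquad a_i(z,m)=\int_0^\infty\Pr(N_i(t)<d_i,\ M^z(t)<m)\,dt.$$
Here $za_0$ is the expected number of no-purchases and $v_ia_i$ is the expected sales of $i$. Both can be computed exactly by listing the at most $(h+1)^L$ choice sequences.

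While $M^z<L$, its jump rate is at least $z+(h-L)v_*$. Hence
$$a_i(z,m)\le a_0(z,m)\le\frac L{z+(h-L)v_*}.\tag{11}$$

Define
$$a=\sum_{m=1}^L\Pr(T=m)\,a_0(z,m),\qquad\rho=\sum_{m=1}^L\Pr(T=m)\sum_{i\in P}r_iv_ia_i(z,m),$$
$$\Psi(c)=\rho+a\sum_{i\in\mathcal E:\,c_i>0}r_iv_i.$$

**Lemma 3.** If $c$ conforms to the head, then $R_{\rm sh}(c)\ge(1-\varepsilon)\Psi(c)$. If also $z\le(1+\gamma)z(c)$, then $\Psi(c)\ge(1-\varepsilon)R_{\rm sh}(c)$.

*Proof.* Fix $1\le m\le L$. Realize $N^z$ as the sum of $N_0$, the clocks of the stocked light products, and an extra clock of rate $z-z(c)$. Then $M_c\le M^z$, so $x_i(c,m)\ge v_ia_i(z,m)$ for $i\in P$. For a stocked light product, (2), (5), (7) and (11) give
$$\frac{x_i(c,m)}{v_i}\ge\int_0^\infty e^{-v_it}\Pr(M^z(t)<m)\,dt\ge\Big(1-\frac L{h-L}\Big)a_0(z,m).$$
This proves the first claim.

For the second, let $z'=\max(1,z(c)-Lv_*)$. The process $Z(t)=N_0(t)+\sum_{i\in\mathcal E}\min(N_i(t),c_i)$ is independent of the clocks of $P$. Its jump rate is at least $z'$ while $Z<L$. So $\min(Z(t),L)$ stochastically dominates $\min(N^{z'}(t),L)$. By (2),
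$$x_i(c,m)\le v_ia_i(z',m)\quad(i\in P),\qquad x_i(c,m)\le v_ia_0(z',m)\quad(i\in\mathcal E).$$

Let $\eta=z-z'$. Then $0\le\eta\le\gamma z'+2Lv_*$, and (11) gives
$$\eta\,a_0(z',m)\le\gamma L+\frac{2L^2}{h-L}=\varepsilon.$$
The process $M^z$ is $M^{z'}$ plus an independent clock of rate $\eta$, which has not rung by time $t$ with probability $e^{-\eta t}$. By (7), $a_j(z,m)\ge(1-\varepsilon)a_j(z',m)$ for all $j\in P\cup\{0\}$. ∎

## 5. Balanced plans

### 5.1 The time grid

Let $D$ be the least integer with $(1+\delta)^D\ge1/\delta$. Then $(1+\delta)^D\le2/\delta$. Put $v_\Sigma=1+\sum_iv_i$ and
$$t_0=0,\qquad t_\ell=(1+\delta)^{\ell-1-D}/v_\Sigma\quad(\ell\ge1),\qquad\Delta_\ell=t_\ell-t_{\ell-1}.$$

For $1\le k\le U$, let $j(i,k)$ be the index $j$ with $t_j\le k/v_i<t_{j+1}$. The *window* of $(i,k)$ is $J(i,k)=\{j-D,\dots,j+D\}$. All windows lie in $[H]=\{1,\dots,H\}$, where $H=D+\max_ij(i,U)$.

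**Lemma 4.** For each $i$ and $k\in\mathcal K\setminus\{0\}$, one can compute in polynomial time a rational probability vector $\pi^{i,k}$ supported on $J(i,k)$ such that, for all $f\in\mathcal F$,
$$(1-8\delta)\,\mathbb Ef(S_{i,k})\le\sum_\ell\pi_\ell^{i,k}f(t_\ell)\le(1+8\delta)\,\mathbb Ef(S_{i,k}).$$

*Proof.* Let $s=k/v_i$. By (3), an additive error of $4\delta f(s)$ suffices. If $k>C$, the point mass at $j(i,k)$ works, by (1) and (3).

Suppose $k\le C$, and let $X=S_{i,k}/s$. First clamp $S_{i,k}$ to $[\delta s,s/\delta]$. The slope of $f$ beyond $s$ is at most $f(s)/s$, so the error is at most
$$f(s)\big(\Pr(X<\delta)+\mathbb E(X-1/\delta)^+\big)\le\tfrac32\delta f(s).$$
Here we used (3), the bound $(x-1/\delta)^+\le\delta x^2/4$, and $\mathbb EX^2\le2$.

Next round down to the grid. The result lies in the window, and by (1) the further error is at most $\frac32\delta f(s)$.

The resulting probabilities are differences of Poisson tails with means at most $C/\delta$. Approximate them by a rational probability vector within $\ell_1$-distance $\delta^2/2$. Since $f\le2f(s)/\delta$ on the window, this adds at most $\delta f(s)$. ∎

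Fix a head, and put
$$Y_\ell^P=\sum_{i\in P}v_i\sum_j\pi_j^{i,d_i}\min(t_j,t_\ell),\qquad\beta_\ell=\sum_{i\in P}r_iv_i\pi_\ell^{i,d_i}.$$
For a vector $c\in\mathcal K^n$ that equals $d$ on $P$ and vanishes outside $P\cup\mathcal E$, put
$$W_\ell(c)=\sum_{i\in\mathcal E:\,c_i>0}v_i\pi_\ell^{i,c_i},\qquad V_\ell(c)=1+\sum_{j\ge\ell}W_j(c),\qquad Y_\ell(c)=\sum_{j\le\ell}\Delta_jV_j(c).$$
Thus $W_\ell(c)$ is the light weight that sells out at $t_\ell$, $V_\ell(c)$ is the light and no-purchase weight still present, and $Y_\ell(c)$ counts the customers this weight has absorbed.

Note that $V_1(c)=z(c)$. Lemma 4, applied to $\min(\cdot,t_\ell)$, gives
$$(1-8\delta)\mu_c(t_\ell)\le Y_\ell(c)+Y_\ell^P\le(1+8\delta)\mu_c(t_\ell).\tag{12}$$

### 5.2 Definition of a plan

Put $p=\Pr(T>L)$ and
$$\zeta=\frac\gamma{8H},\qquad\Gamma=\frac4{\delta^2},\qquad\alpha=\frac{\Gamma^{1-1/\varepsilon}}8,\qquad\Lambda=(4D+1)\big(1+\lceil\varepsilon^{-1}\log_{1+\varepsilon}\Gamma\rceil\big).$$
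We use two finite sets:

- $\mathcal Z$ consists of the integer powers of $1+\zeta$ in $[t_1/2,\ 2v_\Sigma(1+t_H)]$.
- $\mathcal Y$ consists of the numbers $2\Gamma^w$, $w\in\mathbb Z$, in $[a+pt_1,\ 2\Gamma^{1/\varepsilon}(a+pt_H)]$.

Since $a+pt_1>0$, the set $\mathcal Y$ is finite and nonempty. Each of $H$, $|\mathcal K|$, $|\mathcal Z|$ and $|\mathcal Y|$ is polynomial in $|\mathcal I|/\varepsilon$.

A **plan** consists of the following data.

- A head $(P,d,z)$ with $z\in\mathcal Z$.
- For each $\ell\in[H]$, a *label* $(W_\ell,V_\ell,Y_\ell,A_\ell)$. Here $V_\ell,Y_\ell\in\mathcal Z$ and $A_\ell\in p\mathcal Z$, and $W_\ell\in[0,V_\ell]$ is a multiple of $\zeta V_\ell/n$.
- A partition of $[H]$ into consecutive intervals, called *blocks*. Each block $I$ has a scale $y\in\mathcal Y$ and a set $Q\subseteq I$ with $|Q|\le\Lambda$.
- For each block, a set of *picks* $(i,k)$ with $i\in\mathcal E$ and $k\in\mathcal K\setminus\{0\}$. A product is picked at most once per block, but it may be picked in several blocks.

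The *exposure* of a pick is
$$e(i,k)=a+\sum_\ell\pi_\ell^{i,k}A_\ell.$$
A plan must satisfy four conditions, with the conventions $V_{H+1}=1$ and $Y_0=A_0=0$.

**(P1) Consistency.** We have $V_1\le z$ and, for all $\ell$,
$$V_\ell\ge V_{\ell+1}+W_\ell,\qquad Y_\ell\ge Y_{\ell-1}+\Delta_\ell V_\ell,\qquad A_\ell\le A_{\ell-1}+\Delta_\ell\,q_{\lambda_2}(Y_\ell+Y_\ell^P).$$

**(P2) Short menus.** Each pick $(i,k)$ of a block satisfies $J(i,k)\subseteq Q$, or else $k=1$ and $J(i,1)\subseteq I$.

**(P3) Balance.** Each pick of a block with scale $y$ has $e(i,k)\in[\alpha y,y]$. The scale $y'$ of the next block satisfies $y\le\varepsilon\alpha y'$.

**(P4) Packing.** For each $\ell$, the sum over all picks of $v_i\pi_\ell^{i,k}$, with each term rounded up to a multiple of $\zeta V_\ell/n$, is at most $W_\ell$.

The value and cost of a plan are
$$\mathrm{val}=\rho+\sum_\ell\beta_\ell A_\ell+\sum_{\text{picks}}r_iv_i\,e(i,k),\qquad\mathrm{cost}=\sum_{i\in P}b_i(d_i)+\sum_{\text{picks}}b_i(k).$$

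### 5.3 From plans to inventories

**Lemma 5.** From any plan one can read off a vector $c$ with $b(c)\le\mathrm{cost}$ and $R(c)\ge(1-3\varepsilon)\mathrm{val}$.

*Proof.* Let $c=d$ on $P$. Give each picked product the stock of its last pick, and give all other products zero. Then $b(c)\le\mathrm{cost}$.

By (P3), the exposure of a pick is at most $\varepsilon$ times that of the next pick of the same product. So the last pick carries at least a $1-\varepsilon$ fraction of that product's total exposure. Hence
$$(1-\varepsilon)\mathrm{val}\le\Psi(c)+\sum_{i:\,c_i>0}r_iv_i\sum_\ell\pi_\ell^{i,c_i}A_\ell.\tag{13}$$

By (P4) and (P1), we have $W_\ell\ge W_\ell(c)$, $V_\ell\ge V_\ell(c)$ and $Y_\ell\ge Y_\ell(c)$. In particular $z(c)\le z$, so $c$ conforms to the head.

By (12), $Y_\ell+Y_\ell^P\ge(1-8\delta)\mu_c(t)$ for all $t\le t_\ell$. Since $\lambda_2\le(1-8\delta)\lambda_1$, it follows that
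$$q_{\lambda_2}(Y_\ell+Y_\ell^P)\le q_{\lambda_1}(\mu_c(t))\qquad(t\le t_\ell).$$
Summing the last inequality of (P1) now gives $A_\ell\le A_c^{\lambda_1}(t_\ell)$.

By Lemma 4 and (9), the right side of (13) is at most $\Psi(c)+(1+8\delta)\Phi^{\lambda_1}(c)$. By Lemma 3 and (10), this is at most $(1+8\delta)R(c)/(1-\varepsilon)$. ∎

## 6. Balanced plans lose almost nothing

**Lemma 6.** For every $c^*$ there is a plan with $\mathrm{cost}\le b(c^*)$ and $\mathrm{val}\ge(1-12\varepsilon)R(c^*)$.

*Proof.* **Step 1: the head.** Take $\bar c$ from Lemma 2. Let $P$ be the $h$ products of largest weight that $\bar c$ stocks, or all stocked products if there are fewer than $h$. Let $d=\bar c|_P$, and let $z$ be the largest element of $\mathcal Z$ not exceeding $(1+\gamma)z(\bar c)$. Since $\zeta\le\gamma$, we have $z\ge z(\bar c)$, so $\bar c$ conforms.

Put $\bar A=A_{\bar c}^{\lambda_3}$ and $f=a+\bar A$. Both lie in $\mathcal F$, and both stay fixed for the rest of the proof. By Lemmas 2 and 3 and (9),
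$$\rho+\sum_{i\in P}r_iv_i\,\mathbb E\bar A(S_{i,d_i})+\sum_{i\in\mathcal E:\,\bar c_i>0}r_iv_i\,\mathbb Ef(S_{i,\bar c_i})\ge(1-8\varepsilon)R(c^*).\tag{14}$$
Since $\mu_{\bar c}(t_1)\le v_\Sigma t_1\le1$, we have $\bar A(t_1)=pt_1$. Thus
$$pt_1\le\bar A(t_\ell)\le pt_H\qquad(\ell\in[H]).\tag{15}$$

**Step 2: short menus.** The *level* of $\ell\in[H]$ is $\lfloor\log_{1+\varepsilon}f(t_\ell)\rfloor$. The first index of each level is its *anchor*.

Consider a stocked light product $i$, and let $\ell$ be the anchor of the level of $j(i,\bar c_i)$. Let $k_i$ be the least element of $\mathcal K$ that is at least $\min(\bar c_i,\ v_it_\ell/\delta)$. Put $j_i=j(i,k_i)$. Then $1\le k_i\le\bar c_i$ and $\ell\le j_i\le j(i,\bar c_i)$, so $j_i$ also has anchor $\ell$.

If $k_i\ge2$, its predecessor in $\mathcal K$ is positive and less than $v_it_\ell/\delta$. So $k_i/v_i<2t_\ell/\delta\le t_{\ell+2D}$. Therefore
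$$k_i=1\quad\text{or}\quad J(i,k_i)\subseteq[\ell-D,\ \ell+3D].\tag{16}$$

If $k_i<\bar c_i$, then $k_i/v_i\ge t_\ell/\delta$, and (3) gives $\mathbb Ef(S_{i,k_i})\ge(1-\delta)f(t_\ell)$. On the other hand, (3) and (1) give $\mathbb Ef(S_{i,\bar c_i})\le(1+\delta)(1+\varepsilon)f(t_\ell)$. So in all cases
$$\mathbb Ef(S_{i,k_i})\ge(1-2\varepsilon)\,\mathbb Ef(S_{i,\bar c_i}).\tag{17}$$

**Step 3: blocks.** The *tier* of a stocked light product $i$ is $\lfloor\log_\Gamma f(t_{j_i})\rfloor$. Some residue class of tiers modulo $1/\varepsilon$ carries at most an $\varepsilon$ fraction of $\sum_ir_iv_i\,\mathbb Ef(S_{i,k_i})$. Discard the products in that class. Let $\hat c\le\bar c$ equal $d$ on $P$, $k_i$ on the surviving light products, and zero elsewhere.

The survivors fall into groups. Each group is defined by
$$\Gamma^{w+1}\le f(t_{j_i})<\Gamma^{w+1/\varepsilon}\tag{18}$$
for some $w$ in the discarded class.

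If $i'$ lies in a later group than $i$, then $f(t_{j_{i'}})/f(t_{j_i})>\Gamma\ge(1+\delta)^{2D}$. By (1), $j_{i'}-j_i>2D$. So windows from different groups are disjoint and occur in the order of the groups.

Partition $[H]$ into intervals, one for each nonempty group, each containing its group's windows. For such a block $I$:

- The picks are the pairs $(i,k_i)$ of the group.
- The scale is $y=2\Gamma^{w+1/\varepsilon}$. It lies in $\mathcal Y$ by (15) and (18).
- The set $Q$ is the union of $I\cap[\ell-D,\ell+3D]$ over the anchors $\ell$ of the group's products.

By (18), a group involves at most $1+\lceil\varepsilon^{-1}\log_{1+\varepsilon}\Gamma\rceil$ anchors, so $|Q|\le\Lambda$. By (16), condition (P2) holds. If there are no survivors, use one block with no picks, $Q=\varnothing$ and any scale.

**Step 4: labels.** For $\ell=H,\dots,1$, let $V_\ell$ be the least power of $1+\zeta$ that is at least $(V_{\ell+1}+W_\ell(\hat c))/(1-\zeta)$. Let $W_\ell$ be the rounded sum in (P4), so that (P4) holds. There are at most $n$ picks, so
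$$W_\ell\le W_\ell(\hat c)+\zeta V_\ell\le V_\ell-V_{\ell+1}.$$

For $\ell=1,\dots,H$, let $Y_\ell$ be the least power of $1+\zeta$ that is at least $Y_{\ell-1}+\Delta_\ell V_\ell$. By induction, $V_\ell\le e^{3\zeta H}V_\ell(\hat c)$ and $Y_\ell\le e^{4\zeta H}Y_\ell(\hat c)$. Both factors are at most $1+\gamma$. Hence $V_\ell,Y_\ell\in\mathcal Z$. Moreover $V_1\le(1+\gamma)z(\bar c)$, so $V_1\le z$ by the choice of $z$.

If $p=0$, set every $A_\ell=0$. Otherwise, let $A_\ell$ be the largest number of the form $p(1+\zeta)^u$, $u\in\mathbb Z$, that does not exceed $A_{\ell-1}+\bar A(t_\ell)-\bar A(t_{\ell-1})$. Since $(1+\zeta)^{-H}\ge1-\delta$, induction gives
$$(1-\delta)\bar A(t_\ell)\le A_\ell\le\bar A(t_\ell).\tag{19}$$
By (15), $A_\ell\in p\mathcal Z$.

It remains to check the last inequality of (P1). By (12) and $\hat c\le\bar c$,
$$Y_\ell+Y_\ell^P\le(1+\gamma)(1+8\delta)\mu_{\bar c}(t_\ell).$$
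For $\ell=1$ this is at most 2. So $q_{\lambda_2}(Y_1+Y_1^P)=p$, and the inequality holds.

For $\ell\ge2$ it is at most $(1+11\delta)\mu_{\bar c}(t_{\ell-1})$, by (1). Since $(1+11\delta)\lambda_3\le\lambda_2$,
$$A_\ell-A_{\ell-1}\le\bar A(t_\ell)-\bar A(t_{\ell-1})\le\Delta_\ell\,q_{\lambda_3}(\mu_{\bar c}(t_{\ell-1}))\le\Delta_\ell\,q_{\lambda_2}(Y_\ell+Y_\ell^P).$$

**Step 5: balance and value.** By (19) and Lemma 4,
$$(1-9\delta)\,\mathbb Ef(S_{i,k_i})\le e(i,k_i)\le(1+8\delta)\,\mathbb Ef(S_{i,k_i}).\tag{20}$$
By (1) and (3), it follows that $f(t_{j_i})/4\le e(i,k_i)\le2f(t_{j_i})$. By (18), $e(i,k_i)\in[\alpha y,y]$. Consecutive scales satisfy $y'\ge\Gamma^{1/\varepsilon}y$, so $\alpha y'\ge\Gamma y/8\ge y/\varepsilon$. This proves (P3).

The cost is $b(\hat c)\le b(c^*)$. By (19) and Lemma 4, $\sum_\ell\beta_\ell A_\ell$ is at least $1-9\delta$ times the middle term of (14). Combining this with (17), the discarding step and (20),
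$$\mathrm{val}\ge(1-9\delta)(1-\varepsilon)(1-2\varepsilon)(1-8\varepsilon)R(c^*)\ge(1-12\varepsilon)R(c^*).\qquad∎$$

## 7. Optimizing over plans

**Lemma 7.** For each head, once $a$ and $\rho$ are known, one can build in time $(|\mathcal I|/\varepsilon)^{O(\Lambda)}$ a directed acyclic graph with nonnegative arc values and costs. Its source–sink paths represent exactly the plans with that head, with the same values and costs.

*Proof.* We describe a procedure that generates plans by making choices while keeping little in memory. It starts with value $\rho$ and cost $\sum_{i\in P}b_i(d_i)$, and creates the blocks from left to right.

To start a block, it chooses $(I,Q,y)$ and checks $y$ against the previous scale. It then visits the positions $\ell\in I$ in increasing order. At position $\ell$, the *live* indices are
$$Q\cup\big(I\cap[\ell-D,\ell+D]\big).$$
The procedure does the following at position $\ell$.

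1. It chooses a label for each newly live index and sets a counter for that index to zero.
2. It checks the inequalities of (P1) that link $\ell-1$ and $\ell$, and the boundary conditions if $\ell\in\{1,H\}$. It collects value $\beta_\ell A_\ell$.
3. It processes, one at a time, the light products assigned to $\ell$. Within this block, product $i$ is assigned to position $j(i,1)$ if that lies in $I$, and to $\min I$ otherwise. The procedure either skips $i$ or chooses a pick $(i,k)$ that satisfies (P2) and (P3). A pick yields value $r_iv_ie(i,k)$ and cost $b_i(k)$. Its rounded weights are added to the counters, and the counter at an index $j$ may not exceed $W_j$.
4. It forgets the labels and counters that are not live at the next position, but keeps the label of $\ell$ for the next check of (P1).

By (P2), the window of every permitted pick is live when the product is processed. So step 3 has all the information it needs.

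Each index is live during one consecutive range of positions, so its label is chosen exactly once. Every pick whose window contains that index is made during this range, so the counter enforces (P4). Thus the successful runs generate exactly the plans.

The memory holds $(I,Q,y)$, the current position, step and product, and at most $\Lambda+2D+2$ labels and counters. Each label and each counter takes polynomially many values in $|\mathcal I|/\varepsilon$. Take the memory states as nodes and the permitted transitions as arcs. ∎

**Proof of Theorem A.** Enumerate the at most $(n|\mathcal K|+1)^h|\mathcal Z|$ heads, and build the graph of Lemma 7 for each.

For part 1, we find in each graph a path of cost at most $B$, if one exists, whose value is within a factor $1-\varepsilon$ of the best such path. This is standard knapsack scaling. Guess the largest arc value $\xi$ on an optimal path, and delete the arcs of larger value. If $\xi=0$, take a cheapest path. Otherwise, round values down to multiples of $\varepsilon\xi/\nu$, where $\nu$ is the number of nodes. Then compute the minimum cost of reaching each node with each rounded total value. Costs are never rounded, and the value lost is at most $\varepsilon\xi$.

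Take the plan of largest value over all heads, and apply Lemma 5. By Lemma 6, the resulting vector is feasible and satisfies
$$R(c)\ge(1-3\varepsilon)(1-\varepsilon)(1-12\varepsilon)\,\mathrm{OPT}\ge(1-16\varepsilon)\,\mathrm{OPT}.$$

For part 2, maximize $(1-3\varepsilon)\mathrm{val}-\mathrm{cost}$ exactly, by longest-path computations. Lemmas 5 and 6 give $R(c)-b(c)\ge(1-15\varepsilon)R(c^*)-b(c^*)$ for every $c^*$.

Finally, $h=O(\varepsilon^{-9})$, $L=O(\varepsilon^{-4})$ and $\Lambda=O(\varepsilon^{-3}\log^2(1/\varepsilon))$. For fixed $\varepsilon$, all numbers have polynomial bit length. The algorithm uses the law of $T$ only through tail probabilities, and it never evaluates $R$. The total time is $(|\mathcal I|/\varepsilon)^{O(\varepsilon^{-9})}$. ∎

## 8. Proof of Theorem B

Notation introduced here is local to this section. Given positive integers $v_1,\dots,v_n$ with sum $g\sigma$, it is strongly NP-hard to decide whether they split into $g$ classes of sum $\sigma$. This problem contains 3-Partition [12].

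**The instance.** Use the $v_i$ as weights, with all prices equal to 1. Put
$$Z=g(1+g\sigma),\qquad\omega=3600Z^7,\qquad q(y)=\big((1-y/Z)^+\big)^2.$$
Let $\Pr(T>m)=q(m/\omega)$ for integers $m\ge0$. For $s\in\{0,\dots,g\}^n$, put
$$\nu_s(t)=t+\sum_iv_i\min(t,s_i),\qquad\nu^*(t)=t+\sigma\sum_{u=1}^g\min(t,u).$$
Comparing slopes shows that $\nu_s=\nu^*$ on $[0,g]$ exactly when $s$ describes a valid partition. In that case the two functions agree everywhere.

Define the rational numbers
$$\kappa(u)=\int_0^\infty|q'(\nu^*(t))|\min(t,u)\,dt,\qquad B=\sigma\sum_{u=1}^g\kappa(u).$$
Let $b_i(k)=v_i\kappa(\lceil k/(\omega v_i)\rceil)$ for $k\le g\omega v_i$, and $b_i(k)=v_i\kappa(g)+B+1$ for larger $k$. Let $U=g\omega\max_iv_i$. The instance has polynomial size.

**Revenue.** Subtracting the expected number of no-purchases gives
$$R(c)=\mathbb ET-\int_0^\infty\mathbb E\,q(M_c(t)/\omega)\,dt.$$
This is nondecreasing in $c$. So any feasible vector can be raised, at no cost and with no loss of revenue, to the form $c_i=\omega v_is_i$. Such a vector is feasible exactly when
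$$\int_0^\infty|q'(\nu^*)|\,(\nu_s-\nu^*)\,dt\le0.\tag{21}$$

For such a vector, we claim that
$$\Big|\frac{R(c)}\omega-\frac{\mathbb ET}\omega+\int_0^\infty q(\nu_s(t))\,dt\Big|\le\frac{3Z^{3/2}}{\sqrt\omega}=\frac1{20Z^2}.\tag{22}$$
To see this, rescale time by $\omega$. For $t\le Z$, summing the standard deviations of the clocks gives $\mathbb E|M_c(\omega t)/\omega-\nu_s(t)|\le Z\sqrt{Z/\omega}$. Since $q$ is $2/Z$-Lipschitz, the interval $[0,Z]$ contributes at most $2Z\sqrt{Z/\omega}$.

For $t>Z$, we have $q(\nu_s(t))=0$ and $\mathbb E\,q(M_c(\omega t)/\omega)\le\Pr(\Theta>t)$, where $\omega\Theta$ is the $(\omega Z)$-th jump time of $N_0$. This range contributes at most $\mathbb E(\Theta-Z)^+\le\sqrt{Z/\omega}$, which proves (22).

**The gap.** The function $q$ is convex and nonincreasing, and it is quadratic on $[0,Z]$. Both $\nu_s$ and $\nu^*$ are at most $Z$ on $[0,g]$. So (21) implies
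$$\int_0^\infty q(\nu_s)\ge\int_0^\infty q(\nu^*)+\frac1{Z^2}\int_0^g(\nu_s-\nu^*)^2.$$
Suppose $s$ is not a valid partition. On the first unit interval where $\nu_s$ and $\nu^*$ differ, their difference starts at zero and has a nonzero integer slope. So the last integral is at least $1/3$.

By (21) and (22), a valid partition is feasible, and its revenue exceeds that of every feasible invalid $s$ by at least $\omega(1/3-1/10)/Z^2>\omega/(5Z^2)$. Also $\mathrm{OPT}\le\mathbb ET\le\omega Z$. An FPTAS with accuracy $1/(5Z^3)$ would therefore find a valid partition whenever one exists, in polynomial time. ∎
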